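\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}

\title{Klein foams and their moduli: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Costa, Gusein-Zade and Natanzon showed that a Klein foam has the same
dianalytic functions as a certain Klein surface, and that the Klein foams of
one topological type form a connected analytic space $\R^n/\Mod$ with $\Mod$
discrete. We give short proofs of both statements. The surface is read off
from an algebra of meromorphic functions. All foams of a given type arise by
varying the structure of this surface, and the coordinates on $\R^n$ are
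logarithms of lengths of arcs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A foam consists of compact surfaces whose boundaries are attached to a graph.
Its complex analytic version, the Klein foam, was introduced by Costa,
Gusein-Zade and Natanzon \cite{CGN} with a view to string theory. They
associate with a Klein foam $\Omega$ a Klein surface $K$ having the same
functions \cite[Theorem 2.1]{CGN}. They use $K$ to define the topological type
of $\Omega$, and show that the foams of one type form a connected space
$\R^n/\Mod$ \cite[Theorem 3.3]{CGN}. The sequel \cite{GN} starts from the first
result and relates Klein foams to real forms of Riemann surfaces.

In section \ref{s2} we prove the first result. In \cite{CGN} the surface $K$
is a quotient by a relation defined through analytic continuation. We note
instead that the functions on $\Omega$ form a finite-dimensional algebra
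without nilpotents over a field of rational functions. Such an algebra is
always the algebra of functions on a curve.

In section \ref{s3} we prove the theorem on moduli. The proof in \cite{CGN}
encodes a foam by subgroups of a non-Euclidean crystallographic group and by
classes of reflections in them. It rests on descriptions of the spaces of
Klein surfaces and of their morphisms, whose proofs in the required generality
are left as modifications of earlier ones, such as those in \cite{N}. We keep
the topological foam fixed and vary only the structure of $K$, so that nothing
has to be encoded. The space $\R^n$ is obtained directly, by cutting $K$ into
right-angled pieces. Besides uniformization, this takes only elementary
topology and hyperbolic geometry of surfaces. A result on moduli is quoted only
for closed components, which are attached to nothing and for which the theorem
is the classical one on closed surfaces.

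The plan of passing to $K$ with its critical values marked comes from
\cite{CGN}, and the tools are known. The correspondence between Klein surfaces
and real function fields is that of Alling and Greenleaf \cite{AG}. Deforming
a covering by deforming its base goes back to Hurwitz; see \cite{N}. For
bordered surfaces without marked points the length coordinates are standard
\cite{U}, \cite[\S1.4]{L}. The proof of discontinuity adapts the usual proof of
Fricke's theorem \cite[Chapter 12]{FM}.

\section{Foams}\label{s2}

\subsection{Topological foams}

Let $S$ be a compact surface, not necessarily connected or orientable, and let
$\Delta$ be a finite graph, some components of which may be circles without
vertices. Let $\varphi:\partial S\to\Delta$ be a surjection that embeds each
boundary circle, and suppose that no component of $S$ runs twice along the same
edge. Then $\Omega=(S,\Delta,\varphi)$ is a \emph{topological foam}. Points
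$x,y\in\partial S$ are \emph{glued} if $\varphi(x)=\varphi(y)$. All our foams
are \emph{normal}: small punctured neighbourhoods of the vertices in
$S\cup_\varphi\Delta$ are connected. An \emph{isomorphism} of topological foams
is a homeomorphism $S\to S'$ inducing a homeomorphism $\Delta\to\Delta'$ that
matches the vertices.

We write $\hat S$ for the double of $S$. It is a closed oriented surface with
an orientation reversing involution $\sigma$, whose quotient is $S$ and whose
fixed set is $\partial S$. A homeomorphism of surfaces and its orientation
preserving lift to the doubles are denoted by the same letter.

\begin{lemma}\label{glue}
Let $u$ be a continuous map from $\partial S$ to a Hausdorff space. If
$u(x)=u(y)$ for all but finitely many glued pairs $x,y$, then this holds for
all glued pairs.
\end{lemma}

\begin{proof}
The preimage of an open edge consists of finitely many copies of it, so there
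the claim follows by continuity. A punctured neighbourhood of a vertex $v$ is a
union of punctured half-disks centred at the points of $\varphi^{-1}(v)$. If
two of them meet, they are glued along a boundary radius, and by continuity $u$
has the same value at their centres. By normality any two half-disks are joined
by a chain in which neighbours meet.
\end{proof}

\subsection{Dianalytic foams}

A \emph{structure} on $S$ is a complex structure on the oriented surface
$\hat S$ for which $\sigma$ is antiholomorphic. A surface with a structure is a
\emph{Klein surface}. A \emph{morphism} of Klein surfaces is a holomorphic map
of the doubles that commutes with the involutions and is non-constant on every
component.

A \emph{dianalytic foam} is a foam with a structure on $S$; isomorphisms must
preserve the structure. A \emph{morphism} from it to a Klein surface $L$ is a
morphism $S\to L$ with equal values at glued points. A \emph{dianalytic
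function} on it is a meromorphic function $u$ on $\hat S$ with $u\sigma=\bar u$
and with equal values at glued points. (Thus $u$ maps the foam to a disk, the
quotient of the Riemann sphere by conjugation.) A dianalytic foam is a
\emph{Klein foam} if some dianalytic function $u_0$ is non-constant on every
component. Every Klein surface has such a function \cite{AG}.

Let $\M(X)$ be the algebra of meromorphic functions on a compact, possibly
disconnected, Riemann surface $X$. We use the classical correspondence between
curves and fields. The algebras $\M(X)$ are exactly the finite products of
finite extensions of $\C(z)$. Homomorphisms of $\C$-algebras $\M(Y)\to\M(X)$
correspond bijectively to holomorphic maps $X\to Y$ that are non-constant on
every component. Antilinear homomorphisms correspond in the same way to
antiholomorphic maps.

\begin{theorem}\label{field}
For every Klein foam $\Omega$ there are a Klein surface $K$ and a surjective
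morphism $\Phi:\Omega\to K$ such that
\begin{itemize}
\item[(a)] $u\mapsto u\Phi$ is an isomorphism from the algebra of dianalytic
functions on $K$ onto that on $\Omega$;
\item[(b)] every morphism $\Psi$ from $\Omega$ to a Klein surface $L$ equals
$\pi\Phi$ for a unique morphism $\pi:K\to L$.
\end{itemize}
If $S\cup_\varphi\Delta$ is connected, then so is $K$, and these algebras are
fields.
\end{theorem}

\begin{proof}
Let $F\subset\M(\hat S)$ consist of the functions with equal values at glued
points. It is closed under sums and products, since Lemma \ref{glue} takes care
of the poles. It contains the field $\C(u_0)$, over which $\M(\hat S)$ has
finite dimension, and it has no nilpotents. Hence $F$ is a finite product of
finite extensions of $\C(u_0)$. So $F=\Phi^*\M(Y)$ for a compact Riemann
surface $Y$ and a holomorphic surjection $\Phi:\hat S\to Y$.

The involution $u\mapsto\overline{u\sigma}$ preserves $F$. It therefore gives
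an antiholomorphic involution of $Y$ compatible with $\Phi$, and $Y$ is the
double of a Klein surface $K$. Since $\M(Y)$ separates points, $\Phi$ has equal
values at glued points. Taking the invariants of the involution in $F$ gives
(a). The inclusion $\Psi^*\M(\hat L)\subset F$ gives (b); here $\pi$ is unique
and commutes with the involutions because $\Phi$ is onto. Finally, $K$ is a
continuous image of $S\cup_\varphi\Delta$.
\end{proof}

By (b), the \emph{canonical morphism} $\Phi$ is unique up to an isomorphism of
its target. Klein foams $\Omega$, $\Omega'$ have the \emph{same topological
type} if $\Phi'f=h\Phi$ for some isomorphism of topological foams
$f:\Omega\to\Omega'$ and some homeomorphism $h:K\to K'$.

\begin{remark}
In \cite{CGN} morphisms are also required to be local homeomorphisms on the
open edges. We have omitted this, since functions with that property do not
form a field: $u^2$ folds at a simple zero of $u$. Imposing it on $u_0$ singles
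out the Klein foams for which $\Phi$ is locally injective on the open edges.
These fill whole topological types, so our results apply to them unchanged.

Indeed, the condition on $\Phi$ is necessary by (a). It is sufficient because
$K$ has a dianalytic function without critical points on $\partial K$. To find
one, embed $\partial K$ in a Euclidean space by finitely many functions
$1/(1+u^2)$, $u/(1+u^2)$ with $u$ dianalytic. Let $\theta$ be an angular
coordinate on the boundary circles. By the Weierstrass theorem there are
polynomials $v,w$ in these functions that are $C^1$-close to
$\cos\theta,\sin\theta$, and $v/w$ is as required.
\end{remark}

\section{Moduli spaces}\label{s3}

\subsection{Moduli of marked Klein surfaces}\label{s31}

Let $K$ be a compact surface and $B\subset K$ a finite set of \emph{marked
points}, none of them on a closed component. Let $r$ of them be interior and
$b$ lie on the boundary, and let $\hat B$ be the preimage of $B$ in $\hat K$.
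Denote by $H$ the group of homeomorphisms of the pair $(K,B)$, and by $H_0$ the
normal subgroup of those isotopic to the identity with $B$ fixed. The boundary
may slide along itself during an isotopy.

Let $T$ be the set of structures on $K$ modulo $H_0$. If $K$ is connected and
$\hat K\setminus\hat B$ is hyperbolic, then, as in \cite{CGN}, convergence in
$T$ means convergence of the uniformizing representations of $K\setminus B$ up
to conjugacy. For the other connected surfaces it means convergence of
conformal moduli. In general $T$ is the product over the components.

We recall three standard facts; see \cite[Chapters 1, 2, 4 and Appendix]{B} and,
for isotopies, \cite{E}. In the first two, $K$ is connected,
$\partial K\neq\emptyset$ and $\chi(\hat K\setminus\hat B)<0$.

\begin{itemize}
\item[(U)] By uniformization of the double, structures on $K$ correspond
bijectively to complete hyperbolic metrics of finite area on $K\setminus B$
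with geodesic boundary.

\item[(S)] Fix such a metric. Consider simple arcs in $K\setminus B$ with ends
on the boundary, and let the ends slide during homotopies. An arc is
\emph{essential} if it cannot be homotoped into arbitrarily small
neighbourhoods of a point of $K$. This holds if and only if it is homotopic to
an \emph{orthogeodesic}, a geodesic arc perpendicular to the boundary at both
ends. The orthogeodesic is unique: it lifts to the common perpendicular of two
boundary lines of the universal cover. Disjoint, pairwise non-homotopic
essential arcs are carried to their orthogeodesics by a single element of
$H_0$.

\item[(H)] There is exactly one right-angled hyperbolic hexagon with three
alternate sides of prescribed non-negative lengths, where a side of length $0$
is an ideal vertex. It depends analytically on the positive lengths.
\end{itemize}

We shall divide $K$ along disjoint arcs, called \emph{cuts}, into
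\emph{pieces}. The sides of a piece that lie in $\partial K\setminus B$ are
\emph{free}. The pieces will be of two kinds.
\begin{itemize}
\item A \emph{hexagon} is a disk without interior marked points and with three
free sides, any two of which are separated by a cut or by a marked point.
\item A \emph{bigon} is a disk with one interior marked point, bounded by one
cut and one free side.
\end{itemize}
Coning off in each piece, from the interior marked point if there is one
(Alexander's trick), gives the following.
\begin{itemize}
\item[(A)] An element of $H$ that preserves every piece and every directed side
belongs to $H_0$.
\end{itemize}

\begin{lemma}\label{piece}
Prescribe positive lengths for the cuts of a piece. Then the piece has a
hyperbolic metric with these lengths, geodesic sides, right angles, and cusps
at the marked points. It is unique up to an isometry preserving all directed
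sides, and it depends analytically on the lengths.
\end{lemma}

\begin{proof}
For a hexagon this is (H). The universal cover of a punctured bigon is a convex
region in the upper half-plane, and we may take $z\mapsto z+2$ as the deck
transformation. The lifts of the cut lie on circles of some radius $p$, which
we may centre at the even integers. A lift of the free side is perpendicular to
two consecutive ones. So it lies on the circle of radius $\sqrt{1-p^2}$ about
the odd integer between their centres. Every $p\in(0,1)$ occurs, and the length
$\lambda$ of the cut satisfies $\tanh(\lambda/2)=p$. The symmetry
$z\mapsto-\bar z$ allows us to match the directions of the sides.
\end{proof}

\begin{theorem}\label{cell}
There is a homeomorphism $T\to\R^n$ under which $H/H_0$ acts properly
discontinuously by real analytic maps.
\end{theorem}

\begin{proof}
We may assume $K$ connected, since a subgroup of finite index in $H/H_0$ is the
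product of the groups of the components, and homeomorphic marked components can
be given the same coordinates. Put $\chi=\chi(K)$, and let
$\partial K\ne\emptyset$ until the last step.

\emph{Cutting.} Cut off a bigon around each interior marked point. The rest is
a disk with $1-\chi$ bands; cut across every band. We get a disk on whose
boundary $N=r+b+2(1-\chi)$ cuts and marked points alternate with $N$ free
sides. If $N\geq3$, divide it into hexagons by joining one free side to the
$N-3$ free sides that are not next to it. If $K$ is a disk with $(r,b)=(2,0)$,
use instead one cut dividing it into two bigons. In both cases
$\chi(\hat K\setminus\hat B)<0$, and we have cuts $a_1,\dots,a_n$ with
\[
n=2r+b-3\chi .
\]
The few other surfaces are left to the last step.

\emph{Coordinates.} Given $n$ positive lengths, put the metrics of Lemma
\ref{piece} on the pieces and join them isometrically along the cuts. The right
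angles add up in pairs to $\pi$, so we obtain a metric as in (U) in which the
cuts are distinct orthogeodesics. In particular the cuts are essential and
pairwise non-homotopic. For any structure $J$, let $\ell_i(J)$ be the length of
the orthogeodesic homotopic to $a_i$. We have just shown that
\[
\ell=(\ell_1,\dots,\ell_n):T\longrightarrow(0,\infty)^n
\]
is onto. Suppose that $\ell(J)=\ell(J')$. By (S) we may assume that the cuts
are orthogeodesics for both metrics. Lemma \ref{piece} gives an isometry
between the two metrics on each piece. These isometries agree on the cuts,
because they fix the ends. By (A) they form an element of $H_0$. Hence $\ell$
is bijective.

\emph{Analyticity.} Laying out the pieces in the hyperbolic plane expresses
each element of the uniformizing group as a fixed finite product of isometries
that depend analytically on $\ell$. Conversely, the length of the orthogeodesic
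in a given class is an analytic function of the representation: it is half the
translation length of the product of two boundary reflections. So
$\log\ell:T\to\R^n$ is a homeomorphism. For $h\in H$, the number $\ell_i(h^*J)$
is the $J$-length of the orthogeodesic homotopic to $h(a_i)$. It is therefore
an analytic function of $\ell(J)$.

\emph{Discontinuity.} Let $C\subset T$ be compact. Choose $\Lambda,\delta>0$ so
that on $C$ all cuts have length at most $\Lambda$ and all free sides have
length at least $\delta$. Suppose that $J$ and $h^*J$ lie in $C$, where $J$ is
chosen so that the cuts are orthogeodesics. The $J$-orthogeodesic homotopic to
$h(a_i)$ is simple and has length at most $\Lambda$. If it is not a cut, each
of its passages from cut to cut has length at least $\delta$, since the free
sides are the common perpendiculars of neighbouring cuts (or of their lifts, in
a bigon). It thus consists of at most $\Lambda/\delta+2$ simple arcs in pieces.
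A piece contains only finitely many homotopy classes of simple arcs between its
sides. This leaves finitely many possibilities for the classes of the $h(a_i)$.

It remains to see that the subgroup of $H/H_0$ fixing the classes of all $a_i$
is finite. By (S), each of its elements has a representative preserving every
$a_i$. By (A), the element is determined by the way this representative
permutes the directed sides of the pieces.

\emph{The remaining surfaces.} The bordered surfaces not yet treated are the
disks with $r\le1$ and $r+b\le2$, and the unmarked annulus and M\"obius band.
With any structure, such a surface is isomorphic to a standard marked disk, or
to a flat annulus or band of a unique modulus in $(0,\infty)$. The group
$H/H_0$ has order $2$ or $4$ and is realized by symmetries of these models. So
$T$ is a point or an open half-line, with the trivial action. For a closed
surface we have $B=\emptyset$, and the statement is the classical theorem of
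Fricke and Teichm\"uller; see \cite[Chapter 6]{B}, \cite{FM} and, for
non-orientable surfaces, \cite{N,SS}.
\end{proof}

\subsection{Construction of Klein foams}

Fix a Klein foam $\Omega=(S,\Delta,\varphi)$ with canonical morphism
$\Phi:\Omega\to K$, and let $J_0$ be the structure of $K$. Let $M$ be the set
of isomorphism classes of Klein foams of the same topological type as $\Omega$.

A complex structure on the base of a branched covering lifts to a unique one
for which the covering is holomorphic. Thus every structure $J$ on $K$ gives a
structure $\Phi^*J$ on $S$. Denote the resulting Klein surface and dianalytic
foam by $K_J$ and $\Omega_J$; the graph and the gluing map are unchanged. Then
$\Phi:\Omega_J\to K_J$ is a morphism. Composing it with a function on $K_J$
shows that $\Omega_J$ is a Klein foam.

\begin{lemma}\label{canon}
For every $J$, the morphism $\Phi:\Omega_J\to K_J$ is canonical.
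\end{lemma}

\begin{proof}
Let $\Psi:\Omega_J\to L$ be the canonical morphism. By Theorem \ref{field}(b),
$\Phi=\pi\Psi$ for a morphism $\pi:L\to K_J$. Now give $L$ the structure
$\pi^*J_0$. Since $\Psi^*\pi^*J_0=\Phi^*J_0$ is the original structure of $S$,
the map $\Psi$ becomes a morphism from $\Omega$. By Theorem \ref{field}(b)
again, $\Psi=\rho\Phi=\rho\pi\Psi$ for some $\rho$. As $\Psi$ is onto, $\pi$ is
injective. As $\Phi$ is onto, so is $\pi$. Hence $\pi:L\to K_J$ is an
isomorphism.
\end{proof}

Let $G$ be the group of homeomorphisms $h$ of $K$ such that $\Phi f=h\Phi$ for
some automorphism $f$ of the topological foam $\Omega$.

\begin{lemma}\label{orbits}
The map $J\mapsto\Omega_J$ induces a bijection from the set of $G$-orbits of
structures on $K$ onto $M$.
\end{lemma}

\begin{proof}
By Lemma \ref{canon}, the identity maps show that $\Omega_J$ has the type of
$\Omega$. Let $\Omega'$ be any foam of this type, with $\Phi'f=h\Phi$, and let
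$J'$ be the structure of $K'$. Then $f^*(\Phi')^*J'=\Phi^*h^*J'$, so $f$ is an
isomorphism $\Omega_{h^*J'}\to\Omega'$. This shows that the map is onto. Applied
to $\Omega'=\Omega_{J'}$ and $h\in G$, it also shows that the map is constant on
$G$-orbits.

Conversely, let $f:\Omega_J\to\Omega_{J'}$ be an isomorphism. By Lemma
\ref{canon}, both $\Phi$ and $\Phi f$ are canonical morphisms of $\Omega_J$.
So $\Phi f=h\Phi$ for an isomorphism $h:K_J\to K_{J'}$. Thus $h\in G$ and
$J=h^*J'$.
\end{proof}

\subsection{Moduli of Klein foams}

Let $B\subset K$ consist of the images of the vertices of $\Delta$ and of the
critical points of $\Phi:\hat S\to\hat K$. The definition of $F$ in Theorem
\ref{field} imposes no condition on the closed components of $S$, so $\Phi$
identifies them with the closed components of $K$, and $B$ misses the latter.
Take $H$, $H_0$ and $T$ for the pair $(K,B)$ as in subsection \ref{s31}.

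\begin{lemma}\label{lift}
$H_0\subset G\subset H$.
\end{lemma}

\begin{proof}
If $\Phi f=h\Phi$ as in the definition of $G$, then $f$ permutes the vertices
and permutes the points of $\hat S$ where $\Phi$ is not locally injective.
Hence $h(B)=B$.

Let $h_t$ be an isotopy of $K$ fixing $B$, with $h_0=\mathrm{id}$. Over
$\hat K\setminus\hat B$ the map $\Phi$ is a finite covering. So $h_t$ lifts to
an isotopy $f_t$ with $f_0=\mathrm{id}$, which extends by the identity over the
finite set $\Phi^{-1}(\hat B)$. By uniqueness of lifts, $f_t$ commutes with
$\sigma$.

We check that $f_1$ respects the gluing. The part of $\Delta$ lying over
$\partial K\setminus B$ contains no vertices, and $\Phi$ maps it to
$\partial K\setminus B$ by a local homeomorphism. If $x,y\in\partial S$ and
$\Phi(x)=\Phi(y)\notin B$, the paths $\varphi f_t(x)$ and $\varphi f_t(y)$ are
lifts of the same path $h_t\Phi(x)$. They therefore coincide for all $t$ or for
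none. Points over $B$ do not move. Thus two points are glued if and only if
their images under $f_1$ are, and $f_1$ induces a homeomorphism of $\Delta$
fixing the vertices. Hence $h_1\in G$.
\end{proof}

Put $\Mod=G/H_0$. By Lemmas \ref{orbits} and \ref{lift}, this is a subgroup of
$H/H_0$ and $M=T/\Mod$. The quotient topology is the natural topology of $M$
used in \cite{CGN}: two foams are close if, after a topological identification,
the representations uniformizing their surfaces $K\setminus B$ are close. It
does not depend on the choice of $\Omega$ within its type. Theorem \ref{cell}
now gives the main result.

\begin{theorem}
The Klein foams of any fixed topological type, taken up to isomorphism, form a
space homeomorphic to $\R^n/\Mod$, where $\Mod$ is a discrete group acting
properly discontinuously by real analytic maps. In particular this space is
connected and is a real analytic orbifold.
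\end{theorem}

\begin{thebibliography}{CGN}

\bibitem[AG]{AG} N.~L. Alling, N. Greenleaf, \emph{Foundations of the theory of
Klein surfaces}, Lecture Notes in Math. 219, Springer, 1971.

\bibitem[B]{B} P. Buser, \emph{Geometry and spectra of compact Riemann
surfaces}, Progress in Math. 106, Birkh\"auser, 1992.

\bibitem[CGN]{CGN} A.~F. Costa, S.~M. Gusein-Zade, S.~M. Natanzon, \emph{Klein
foams}, arXiv:1001.4781.

\bibitem[E]{E} D.~B.~A. Epstein, \emph{Curves on 2-manifolds and isotopies},
Acta Math. 115 (1966), 83--107.

\bibitem[FM]{FM} B. Farb, D. Margalit, \emph{A primer on mapping class groups},
Princeton University Press, 2012.

\bibitem[GN]{GN} S.~M. Gusein-Zade, S.~M. Natanzon, \emph{Klein foams as
families of real forms of Riemann surfaces}, arXiv:1504.00047.

\bibitem[L]{L} F. Luo, \emph{On Teichm\"uller spaces of surfaces with
boundary}, Duke Math. J. 139 (2007), 463--482; arXiv:math/0601364.

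\bibitem[N]{N} S.~M. Natanzon, \emph{Moduli of Riemann surfaces, real algebraic
curves, and their superanalogs}, Transl. Math. Monographs 225, Amer. Math.
Soc., 2004.

\bibitem[SS]{SS} M. Sepp\"al\"a, T. Sorvali, \emph{Geometry of Riemann surfaces
and Teichm\"uller spaces}, North-Holland, 1992.

\bibitem[U]{U} A. Ushijima, \emph{A canonical cellular decomposition of the
Teichm\"uller space of compact surfaces with boundary}, Comm. Math. Phys. 201
(1999), 305--326.

\end{thebibliography}

\end{document}
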